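\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\diff}{{{\rm Diff}\, ({\mathbb C}, 0)}}
\newcommand{\diffalpha}{{{\rm Diff}_{\alpha} ({\mathbb C}, 0)}}

\begin{document}

\title[Prescribed stabilizers for pseudogroups on $(\C,0)$]{Prescribed stabilizers and the number of hyperbolic orbits for pseudogroups on $(\C,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the generators of a pseudogroup on $(\C,0)$ vary in fixed analytic conjugacy classes. Rebelo and Reis proved that generically the stabilizers are cyclic and there are infinitely many hyperbolic orbits. We show that \emph{every} member of a generic $d$-parameter family has infinitely many hyperbolic orbits, and that the ranks of its stabilizers exceed one by at most $d$ in total. We then determine all possible lists of stabilizers for pseudogroups without relations: a list of ranks occurs if and only if its sum is infinite, and it then occurs densely. In particular, there are non-solvable pseudogroups on two generators with a single hyperbolic orbit. This answers a question of Rebelo and Reis.
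\end{abstract}

\maketitle

\noindent \hspace{0.9cm} {\small Key-words: pseudogroups on $(\C,0)$ - stabilizers - connecting lemma}

\bigskip

\noindent \hspace{0.9cm} {\small AMS-Classification: 37C85 - 37F75 - 37C20}

\section{Introduction}

This paper describes how the fixed points of a pseudogroup on $(\C,0)$ can be distributed among its orbits. Our pseudogroups are generated by finitely many local diffeomorphisms fixing $0$, and the origin is left out of all counts. An orbit is {\it hyperbolic} if its points are fixed by elements whose multiplier there has modulus different from~$1$. For a holonomy pseudogroup, these orbits correspond to the leaves carrying hyperbolic limit cycles. Generic polynomial foliations have infinitely many homologically independent limit cycles \cite{Il}, \cite{SRO}, and hyperbolic fixed points exist whenever the group of germs at $0$ is non-solvable \cite{BLL}. These results do not say whether the cycles lie on different leaves.

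Building on \cite{MRR}, Rebelo and Reis \cite[Theorem A]{RR} proved that, for a generic choice of generators in given conjugacy classes, all stabilizers are cyclic or trivial and infinitely many hyperbolic orbits come arbitrarily close to the origin. They raised two problems about removing the word ``generic''. The first is whether {\it every} non-solvable pseudogroup has more than one hyperbolic orbit, which they considered conceivable. The second is whether stabilizers are cyclic on an open and dense set, which they doubted. They pointed to a closing lemma as the missing tool. We shall extend their theorem to all members of generic families, and then settle both problems by means of a classification.

Some notation is needed for the statements. Fix $k\geq 2$ germs $f_1,\ldots,f_k\in\diff$ different from the identity. As in \cite{RR}, none of them has a Cremer point: each is linearizable or has a root of unity as multiplier. If $k=2$, we exclude the case of two involutions, which always generate a solvable group. Fix a sufficiently small disc $D$ about $0$ and an integer $\alpha\geq0$. Let $\diffalpha$ consist of the germs $z+O(z^{\alpha+1})$ in $\diff$, and equip
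$$
\cD=(\diffalpha)^k
$$
with the analytic topology. For $h\in\cD$, let $\Gamma_h$ be the pseudogroup generated on $D$ by the maps $\tilde f_i=h_i^{-1}\circ f_i\circ h_i$. Its {\it basin} $\cB_h$ is the set of points of $D^*=D\setminus\{0\}$ whose orbits accumulate at $0$. In the non-solvable case, the basin contains a punctured neighborhood of $0$.

We call $\Gamma_h$ {\it free} if no non-empty reduced word in the free product of the cyclic groups $\langle\tilde f_i\rangle$ is the identity on an open set. Every orbit $O$ carries a natural graph, a combinatorial model of the corresponding leaf, whose first Betti number is denoted by $b_1(O)$. If $\Gamma_h$ is free, then its group of germs is non-solvable and the stabilizers of the points of $O$ are free groups of rank $b_1(O)$. Precise definitions are given in Section~2.

\vspace{0.2cm}

\noindent {\bf Theorem A}. {\sl Let $(u_t)_{t\in T}$, with $T\subset\C^d$ open, be a holomorphic family of $k$-tuples of entire functions that are $O(z^{\alpha+1})$ at $0$. There is a $G_\delta$-dense set of $h\in\cD$ such that, for every $t\in T$ with $g=h+u_t\in\cD$, the following holds.
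\begin{enumerate}
\item $\Gamma_g$ is free and $\sum_O (b_1(O)-1)\leq d$, where $O$ runs over the orbits in $D^*$ with non-trivial stabilizers. At most $2d$ of these orbits are not hyperbolic.
\item $\cB_g$ contains infinitely many hyperbolic orbits.
\item Every orbit in $\cB_g$ is dense in $\cB_g$.
\end{enumerate}}

\vspace{0.2cm}

The case $d=0$ gives the theorem of Rebelo and Reis. The bound $d$ is sharp, cf. Remark~\ref{sharp}. Taking for $u_t$ the polynomials of each given degree, we see that {\it every} polynomial modification of a generic $h$ has infinitely many hyperbolic orbits and only finitely many orbits with non-cyclic stabilizers. Thus the number of hyperbolic orbits can be finite only in infinite codimension. Our main result shows that this nevertheless happens on a dense set, and it lists all the possibilities.

\vspace{0.2cm}

\noindent {\bf Theorem B}. {\sl Let $(r_j)_{j\in J}$ be a finite or countable family in $\{1,2,\ldots,\infty\}$. The following are equivalent.
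\begin{enumerate}
\item $\sum_j r_j=\infty$.
\item For some $h\in\cD$ with non-solvable group of germs, the Betti numbers of the hyperbolic orbits in $\cB_h$ form the family $(r_j)$.
\item For a dense set of $h\in\cD$, the pseudogroup $\Gamma_h$ is free and the orbits in $\cB_h$ with non-trivial stabilizers form a family $(O_j)_{j\in J}$ in which $O_j$ is hyperbolic, is dense in $\cB_h$, and has free stabilizers of rank $r_j$. Moreover, the points of $D^*\setminus\cB_h$ have cyclic or trivial stabilizers.
\end{enumerate}}

\vspace{0.2cm}

The generic list is $(1,1,1,\ldots)$. The list $(\infty,1,\ldots,1)$ shows that every positive integer is densely the number of hyperbolic orbits in the basin, and that stabilizers are not always cyclic on any open subset of $\cD$. For the list $(\infty)$, we can even ensure that shrinking the domain does not split the orbit.

\vspace{0.2cm}

\noindent {\bf Corollary C (A single orbit)}. {\sl There is a dense set of $h\in\cD$ for which $\Gamma_h$ is free and has the following property. For every open neighborhood $U\subset D$ of $0$, the pseudogroup generated by the $\tilde f_i$ on $U$ has exactly one orbit that accumulates at $0$ and has non-trivial stabilizers. This orbit is hyperbolic. In particular, if $|f_1'(0)|\neq1$, then on every sufficiently small disc about $0$ the non-zero points with non-trivial stabilizer form a single orbit.}

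\vspace{0.2cm}

Both problems therefore have negative answers, whatever conjugacy classes and finite jets are imposed on the generators. Note that, for pseudogroups that are not free, item~(2) of Theorem~B concerns the graphs of the orbits. We do not know whether such a pseudogroup can be non-solvable and have finitely many hyperbolic orbits, all with finitely generated stabilizers.

Several earlier ideas enter the proofs. Real flows in the closure of a non-solvable pseudogroup come from the work of Shcherbakov \cite{Sh} and Nakai \cite{N}; we repeat Nakai's construction with a parameter. The closest precedent for our connecting lemma (Lemma~\ref{connecting}) is Volk's theorem on separatrix connections for polynomial foliations \cite{V}. Goncharuk and Kudryashov \cite{GK} refined it and applied it finitely many times to produce leaves with many handles. Like theirs, our argument shows that the absence of connections forces the family to be rigid. They require the multipliers at $0$ to generate a dense subgroup of $\C^*$, whereas our generators may be periodic or tangent to the identity. The implication $(2)\Rightarrow(1)$ of Theorem~B is a combinatorial counterpart of the independence results of \cite{Il}, \cite{SRO}. For analytic foliations of $\C^2$, the analogue of the case $d=0$ of Theorem~A is in \cite{F}, \cite{G}.

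Let us outline the argument. Polynomial interpolation moves the edges of the graph of an orbit independently of each other. Hence a finite subgraph of Euler characteristic $-c$ occurs only in codimension $c$, and this leads to Theorem~A. Interpolation also allows us to freeze any finite subgraph. For Theorem~B we go through all words, freeze their fixed points, and attach each new cycle to the orbit of our choice. The codimension estimate ensures that an attachment creates no other coincidence. Section~2 fixes the language. Section~3 derives the main results from three propositions, which are proved in Sections~4 and~5.

\section{General set up}

The analytic topology is given by the metric $d_A(\phi,\psi)=\sup_n|c_n|^{1/n}$, where $\phi-\psi=\sum_{n\geq1}c_nz^n$. Thus $\phi_n\to\phi$ means that, on every disc of $\C$, the difference $\phi_n-\phi$ is eventually holomorphic and tends uniformly to $0$. The space of holomorphic germs vanishing at $0$ is complete for $d_A$, cf. \cite[Section 2]{RR}. Hence every closed subset of $\cD$ is a Baire space, and it is complete if the derivatives $h_i'(0)$ are constant on it.

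The disc $D$ is chosen so that the $f_i$ are injective on $D$ and satisfy the following condition, where iterates are taken in the pseudogroup generated by $f_i$ on $D$:
\begin{equation}\label{noper}
\text{if $f_i^n$ fixes a point of $D^*$, then $f_i^n={\rm id}$ on all of its domain.}
\end{equation}
Every small disc will do, by linearization or by the Leau--Fatou flower theorem.

Let $h\in\cD$ and let $U\subset D$ be an open neighborhood of $0$. Denote by $\Delta_i$ the set of $x\in U$ that lie in the largest disc about $0$ on which $h_i$ is holomorphic and injective, and that satisfy $h_i(x)\in D$. We put $\tilde f_i(x)=y$ when $x,y\in\Delta_i$ and $h_i(y)=f_i(h_i(x))$. These maps generate a pseudogroup $\Gamma_h^U$, whose basin is denoted by $\cB_h^U$. The superscript is omitted when $U=D$. (In \cite{RR} the domains of $h_i^{\pm1}$ are cut down to slightly smaller discs in order to control boundary points. We do not need this, and the two conventions agree when $U$ is small.)

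A {\it word} is an expression $W=\tilde f_{i_l}^{n_l}\circ\cdots\circ\tilde f_{i_1}^{n_1}$ with $n_s\in\Z$. It is {\it reduced} if consecutive indices differ and no $f_{i_s}^{n_s}$ is the identity. It is {\it cyclically reduced} if moreover $i_1\neq i_l$. By Rouch\'e's theorem, the set of $(h,x)$ such that a given word is defined at $x$ is open. The value of the word depends continuously on $(h,x)$, and holomorphically on $t$ along the families $h+u_t$.

We now define a bipartite graph $\cG_h^U$. Its {\it black vertices} are the points of $U\setminus\{0\}$. Its {\it white vertices of color $i$} are the orbits of $\tilde f_i$ in $\Delta_i\setminus\{0\}$. For each $x\in\Delta_i\setminus\{0\}$, an edge $(x,i)$ joins $x$ to its $\tilde f_i$-orbit. The components of this graph correspond to the orbits $O$ of $\Gamma_h^U$, and $b_1(O)$ is the first Betti number of the component.

A word defined at $x$ traces a path starting at $x$, with two edges for each factor. Every path between black vertices arises in this way. By (\ref{noper}), the germ of the word at $x$ depends only on the homotopy class of the path; we call it the {\it holonomy} of the path. Again by (\ref{noper}), the word is reduced exactly when the path is reduced, i.e. has no backtracking. For loops, the two meanings of ``cyclically reduced'' agree as well.

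Holonomy maps $\pi_1(\cG_h,x)$ onto the stabilizer of $x$, and $\Gamma_h$ is free if and only if all these maps are injective. Since orbits are countable and open sets are not, {\it it suffices to check injectivity outside finitely many orbits}. If $\Gamma_h$ is free, its group of germs is the free product of the groups $\langle \tilde f_i\rangle$, which is non-solvable under our assumptions.

A {\it circuit} is an embedded loop. It is {\it loxodromic} if the multiplier of its holonomy lies outside $\R\cup S^1$. A {\it core point} is a non-zero hyperbolic fixed point of a cyclically reduced word. It is called {\it real} if all elements of its stabilizer have real multipliers. Cyclic reduction of loops shows that every hyperbolic orbit contains a core point. An orbit with $b_1(O)<\infty$ contains only finitely many core points, because its graph is a finite graph with trees attached.

Finite subgraphs are always unions of closed edges. Let $\Theta\subset\cG_h$ be one. We form $\widehat\Theta$ by identifying two white vertices of the same color $i$ whenever $h_i$ sends them into the same orbit of $f_i$ in $D$. The Euler characteristics satisfy $\chi(\widehat\Theta)\leq\chi(\Theta)$, and $\Theta$ is called {\it separated} if equality holds.

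Given $m\geq\alpha$, a $k$-tuple $u$ of germs is {\it admissible} for $(\Theta,m)$ if each $u_i$ has zero $m$-jet at $0$ and at every $x$ such that $(x,i)$ is an edge of $\Theta$. These points are required to lie in the disc of convergence of $u_i$. The parameters that {\it freeze} $\Theta$ form the closed set
$$
\cA(h,\Theta,m)=\{g\in\cD \; ; \; g-h \text{ is admissible}\}.
$$

\begin{lema}\label{persist}
Let $\Theta\subset\cG_h$ be separated. For $g\in\cA(h,\Theta,m)$ close to $h$, the same edges, with the same incidences, form a separated subgraph of $\cG_g$. The $m$-jets of the holonomies of its paths do not depend on $g$. A given word of $\Gamma_h^U$ tracing a given path of $\Theta$ traces the same path in $\Gamma_g^U$ if $g$ is close enough to $h$.
\end{lema}

\begin{proof}
Let $(x,i)$ and $(y,i)$ be edges of $\Theta$. They are still edges for $g$ near $h$, and $g_i,h_i$ have the same $m$-jets at $x$ and $y$. Suppose that $\tilde f_i^n(x)=y$ for $h$. This iterate remains defined at $x$, and its value is still $y$ because $g_i(y)=f_i^n(g_i(x))$. Its germ is $g_i^{-1}\circ f_i^n\circ g_i$, whose $m$-jet is unchanged. If instead the two edges have different white ends, then $g_i(x)=h_i(x)$ and $g_i(y)=h_i(y)$ lie in different orbits of $f_i$. The white ends then remain different, even in $\widehat\Theta$.
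\end{proof}

To close this section, suppose that the group of germs of $\Gamma_h$ is non-solvable. Its derived group is non-abelian and consists of germs tangent to the identity. Taking one of two non-commuting elements of it, together with their commutator, we obtain words
$$
F(z)=z+az^{p+1}+\cdots,\qquad G(z)=z+bz^{q+1}+\cdots,\qquad ab\neq0,\quad 1\leq p<q.
$$
Choose $\omega$ with $pa\omega^p=-1$ and set $z=\omega\zeta^{-1/p}$. On a half-plane $H=\{\re\zeta>R\}$ with $R$ large, we have
\begin{equation}\label{petal}
\begin{gathered}
F(\zeta)=\zeta+1+O(|\zeta|^{-1/p}),\qquad F'(\zeta)=1+O(|\zeta|^{-1-1/p}),\\
G(\zeta)=\zeta+c\,\zeta^{-\kappa}\bigl(1+O(|\zeta|^{-1/p})\bigr),
\end{gathered}
\end{equation}
where $\kappa=q/p-1>0$ and $c=-pb\omega^q\neq0$. We may assume that $\re F(\zeta)\geq\re\zeta+1/2$ on $H$. These estimates are uniform for parameters near $h$ having the same $(q+1)$-jet at $0$. The half-planes so obtained from $F$ and from $F^{-1}$ will be called {\it petals}.

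\begin{lema}\label{basin}
The basin $\cB_h^U$ contains a punctured neighborhood of $0$, and each of its orbits meets a petal, however large $R$ is. The condition $x\in\cB_h^U$ is open in $(h,x)$ as long as the $(q+1)$-jet of $h$ at $0$ is kept fixed.
\end{lema}

\begin{proof}
By the flower theorem \cite{CG}, every $x\neq0$ close to $0$ enters a petal under iteration of $F$ or of $F^{-1}$. Conversely, the petals lie in the basin for all nearby parameters. Being sent into a petal by a given word is an open condition.
\end{proof}

\section{Proof of Theorems A and B}

In this section the main results are derived from three propositions, whose proofs are deferred. The first is the codimension estimate.

\begin{prop}\label{transv}
Let $\Theta_0\subset\cG_{h^0}$ be finite and separated, possibly empty, and let $\cA=\cA(h^0,\Theta_0,m)$. Let $(u_t)_{t\in T}$, with $T\subset\C^d$ open, be a holomorphic family of admissible tuples of entire functions. There is a residual set of $h\in\cA$ with the following property. Whenever $g=h+u_t\in\cD$ and $\Theta_0$ is still a separated subgraph of $\cG_g$, we have:
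\begin{itemize}
\item[(a)] $\chi(\widehat\Theta)\geq\chi(\Theta_0)-d$ for every finite $\Theta$ with $\Theta_0\subset\Theta\subset\cG_g$;
\item[(b)] among any $2d+1$ circuits of $\cG_g$ disjoint from each other and from $\Theta_0$, at least one is loxodromic.
\end{itemize}
\end{prop}

The second proposition requires no genericity.

\begin{prop}\label{core}
Suppose that the group of germs of $\Gamma_h^U$ is non-solvable.
\begin{itemize}
\item[(a)] $\cB_h^U$ contains infinitely many core points. Hence the Betti numbers of its hyperbolic orbits have infinite sum.
\item[(b)] If only finitely many of these core points are real, then every orbit in $\cB_h^U$ is dense in $\cB_h^U$.
\end{itemize}
\end{prop}

The third allows us to join two points without disturbing a frozen graph.

\begin{prop}\label{join}
Suppose that the group of germs of $\Gamma_h$ is non-solvable and that $m\geq\max(\alpha,q+1)$. Let $x,y\in\cB_h^U$ be vertices of a finite separated graph $\Theta\subset\cG_h$. Arbitrarily close to $h$, there is $g\in\cA(h,\Theta,m)$ for which a word of $\Gamma_g^U$ sends $x$ to $y$ along a path $\gamma\subset\cG_g$ such that $\Theta\cup\gamma$ is separated and
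$$
\chi(\Theta\cup\gamma)\geq\chi(\Theta)-1.
$$
\end{prop}

Two counting remarks will be used repeatedly. First, if a reduced path $\gamma$ has both ends in $\Theta$ and is not contained in $\Theta$, then
\begin{equation}\label{count1}
\chi(\Theta\cup\gamma)\leq\chi(\Theta)-1.
\end{equation}
Indeed, each new vertex meets at least two new edges and some new edge meets an old vertex, so there are more new edges than new vertices.

Second, let $C$ be a finite connected graph containing $s$ components of $\Theta$, of total Betti number $\beta$, and disjoint from the other components. Then $b_1(C)\geq\beta$ and
\begin{equation}\label{count2}
\chi(\Theta)-\chi(\Theta\cup C)=(s-1)+(b_1(C)-\beta).
\end{equation}
In particular, if $x$ and $y$ lie in different components of $\Theta$, then Proposition~\ref{join} {\it merges these two components, adds their Betti numbers, and leaves the other components alone}.

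We say that $h$ is {\it $\Theta_0$-generic} if $\Theta_0$ is a separated subgraph of $\cG_h$ and $\cG_h$ satisfies (a) and (b) of Proposition~\ref{transv} with $d=0$. By Lemma~\ref{persist}, such parameters are residual in a neighborhood of $h^0$ in $\cA$.

\begin{lema}\label{generic}
Let $h$ be $\Theta_0$-generic.
\begin{itemize}
\item[(a)] Every non-empty cyclically reduced loop of $\cG_h$ either lies in $\Theta_0$ or winds around a loxodromic circuit disjoint from $\Theta_0$. Moreover, $\Gamma_h$ is free.
\item[(b)] Let $\Theta\supset\Theta_0$ be a finite subgraph none of whose components is a tree. Then $\Theta$ is separated. Each of its components either contains exactly one component of $\Theta_0$ and has the same Betti number, or is disjoint from $\Theta_0$ and has Betti number $1$.
\end{itemize}
\end{lema}

\begin{proof}
Every finite $\Theta\supset\Theta_0$ satisfies $\chi(\Theta)\geq\chi(\widehat\Theta)\geq\chi(\Theta_0)$. By (\ref{count1}), a cyclically reduced loop meeting $\Theta_0$ must lie in it. If the loop misses $\Theta_0$, its image has non-negative Euler characteristic and no vertex of valence one. The image is thus a circuit, necessarily loxodromic. Holonomy is therefore injective on all orbits that miss $\Theta_0$, and (a) follows.

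For a component $C$ of $\Theta$, formula (\ref{count2}) gives $s+b_1(C)-\beta\leq1$. This leaves only the two cases listed in (b), and in both of them (\ref{count2}) vanishes. Hence $\chi(\Theta)=\chi(\Theta_0)\leq\chi(\widehat\Theta)$, so $\Theta$ is separated.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Proposition~\ref{transv} with $\Theta_0=\emptyset$ and $m=\alpha$, so that $\cA=\cD$. Finite connected subgraphs $C_1,\ldots,C_n$ of distinct orbits satisfy $\sum(1-b_1(C_l))\geq-d$. This gives the inequality in~(1). At most $2d$ orbits contain a non-loxodromic circuit, and all other orbits containing a circuit are hyperbolic. Outside finitely many orbits, therefore, the fundamental group is trivial or is generated by a loxodromic circuit. Holonomy is injective on these orbits, so $\Gamma_g$ is free.

In particular the group of germs is non-solvable. By Proposition~\ref{core}(a), the Betti numbers of the hyperbolic orbits in $\cB_g$ have infinite sum. Each is at most $d+1$, and (2) follows. Finally, the real core points lie in at most $2d$ orbits, each with finite Betti number. They are thus finite in number, and Proposition~\ref{core}(b) gives~(3).
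\end{proof}

\begin{proof}[Proof of Theorem B]
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{core}(a). Assume (1). Choose an infinite sequence $j_1,j_2,\ldots$ in $J$ in which each $j$ occurs exactly $r_j$ times. Consider also the pairs $(W,K)$, where $W$ is a non-empty reduced word and $K\subset D^*$ is a closed disc with rational center and radius. List them as $(W_n,K_n)_{n\geq1}$ so that each pair occurs infinitely often.

Let an open subset of $\cD$ be given. By Theorem~A it contains some $h^0$ with non-solvable group of germs. Fix words $F,G$ for $h^0$ as in Section~2, and put $m_0=\max(\alpha,q+1)$, $\Theta_0=\emptyset$, $\nu_0=0$. Let $\cN_0$ be a closed ball about $h^0$ in $\cA(h^0,\emptyset,m_0)$ contained in the given open set. The leading terms of $F$ and $G$ are constant on $\cN_0$. The commutator of two germs tangent to the identity to distinct orders $p,q$ has order $p+q$. Hence, if a group contains two such germs, so does its derived group. All groups of germs arising from $\cN_0$ are therefore non-solvable.

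We construct parameters $h^n$, increasing finite graphs $\Theta_n$, non-decreasing integers $m_n,\nu_n$, and closed balls $\cN_n\subset\cN_{n-1}$ about $h^n$ in $\cA(h^n,\Theta_n,m_n)$, of positive radius at most $2^{-n}$. They will satisfy the following for every $h\in\cN_n$.
\begin{itemize}
\item[(I)] $\Theta_n$ is a separated subgraph of $\cG_h$, and each of its components contains a loxodromic circuit.
\item[(II)] Each $j$ occurring among $j_1,\ldots,j_{\nu_n}$ labels one component of $\Theta_n$. This component lies in $\cB_h$, has no other label, and its Betti number is the number of these occurrences. Unlabeled components have Betti number $1$.
\end{itemize}
Labels are inherited from one stage to the next. Stage $n$ has two steps.

\vspace{0.1cm}

\noindent {\it Step 1: freezing fixed points.} Choose a $\Theta_{n-1}$-generic parameter $g^n$ in the interior of $\cN_{n-1}$. Call the stage {\it active} if, for this parameter, $W_n$ is defined on $K_n$. If it is not active, put $\Theta=\Theta_{n-1}$ and $m_n=m_{n-1}$.

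If it is active, then $W_n$ has finitely many fixed points in $K_n$, because $\Gamma_{g^n}$ is free. Let $\Theta$ be the union of $\Theta_{n-1}$ and the loops traced by $W_n$ at these points. Choose $m_n\geq m_{n-1}$ larger than the multiplicities of the fixed points. The loops are reduced, so no component of $\Theta$ is a tree. By Lemma~\ref{generic}, conditions (I) and (II) still hold for $\Theta$.

For $h\in\cA(g^n,\Theta,m_n)$ close to $g^n$, Lemma~\ref{persist} shows that these fixed points keep their positions, their loops and their multiplicities. Rouch\'e's theorem, applied on a disc slightly larger than $K_n$ containing no further fixed point, shows that no new ones appear. Thus all such $h$ satisfy:
\begin{itemize}
\item[(III)] If stage $n$ is active, then $W_n$ has finitely many fixed points in $K_n$, and their loops lie in $\Theta$.
\end{itemize}

\vspace{0.1cm}

\noindent {\it Step 2: attaching the new cycles.} Treat in turn the unlabeled components $C$ of $\Theta$ that lie in $\cB_{g^n}$. Let $j$ be the first unused term of the sequence $j_1,j_2,\ldots$. If no component has the label $j$, give it to $C$. Otherwise, merge $C$ with the component labeled $j$ by Proposition~\ref{join}, with $U=D$, and freeze the enlarged graph. Its component labeled $j$ gains exactly one unit of Betti number.

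By Lemmas~\ref{persist} and~\ref{basin}, all the conditions already obtained survive if the successive perturbations are small enough. After finitely many perturbations we reach $h^n$, $\Theta_n$ and $\nu_n$. Choose $\cN_n$ so small that (I), (II) and (III) hold on it.

\vspace{0.1cm}

Since $\cN_0$ is complete, the balls $\cN_n$ have a common point $h$, and $g^n\to h$. Put $\Theta_\infty=\bigcup_n\Theta_n\subset\cG_h$.

\vspace{0.1cm}

\noindent {\it Claim.} Every non-empty reduced loop of $\cG_h$ based at a black vertex lies in $\Theta_\infty$ and has non-trivial holonomy.

\vspace{0.1cm}

\noindent {\it Proof of the Claim.} Let the loop be traced by $W$ at $x$. Choose a rational disc $K$ in the domain of $W$ with $x$ in its interior. Every sufficiently late stage with $(W_n,K_n)=(W,K)$ is active. By (III), the loop lies in $\Theta_n$ and $x$ is an isolated fixed point of $W$. \qed

\vspace{0.1cm}

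Hence $\Gamma_h$ is free. Let $x$ be a point of an orbit $O$ with non-trivial stabilizers. The union of the reduced loops at $x$ is connected, contains all circuits of $O$, and lies in $\Theta_\infty$. As every component of $\Theta_\infty$ contains a circuit, exactly one component lies in the graph of $O$, and its Betti number is $b_1(O)$. By (I), the orbit $O$ is hyperbolic and contains no real core point. Proposition~\ref{core}(b) now shows that all orbits in $\cB_h$ are dense in $\cB_h$.

Labeled components lie in $\cB_h$ by (II). Conversely, a vertex of $\Theta_\infty$ lying in $\cB_h$ lies in $\cB_{g^n}$ for all large $n$, so its component receives a label. Components with different labels are never merged, and components that are never labeled have Betti number $1$. It remains to see that $\nu_n\to\infty$. Otherwise the Betti numbers of the orbits in $\cB_h$ would have finite sum, contrary to Proposition~\ref{core}(a). Thus all terms of the sequence are used, and the orbit labeled $j$ has Betti number $r_j$.
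\end{proof}

\begin{proof}[Proof of Corollary C]
Run the above construction for the list $(\infty)$, and put $D_l=2^{-l}D$. Before choosing $\cN_n$, insert a third step. For each $l\leq n$ and each pair of black vertices of $\Theta_{n-1}$ lying in $\cB_{g^n}^{D_l}$, apply Proposition~\ref{join} with $U=D_l$ and freeze the resulting path. This only enlarges the labeled component, which may absorb unlabeled ones. We restore (II) by letting $\nu_n$ be its new Betti number. By Lemma~\ref{persist}, the connections within $D_l$ persist on $\cN_n$ if this ball is small.

For the limit $h$, the pseudogroup is free and $\cB_h$ contains exactly one orbit $O$ with non-trivial stabilizers. By the Claim, every point of $O$ is a vertex of $\Theta_\infty$. By Lemma~\ref{basin}, any two points of $O\cap\cB_h^{D_l}$ were therefore joined within $D_l$ at some stage.

Given $U$, choose $D_l\subset U$. Every point of $\cB_h^U$ can be sent into $\cB_h^{D_l}$ by $\Gamma_h^U$. Hence $O\cap\cB_h^U$ is a single orbit of $\Gamma_h^U$. It contains all the points of $\cB_h^U$ with non-trivial stabilizer, so it is hyperbolic by Proposition~\ref{core}(a). Finally, if $|f_1'(0)|\neq1$ and $U$ is a small disc, then $\tilde f_1$ or its inverse contracts $U$, and $\cB_h^U=U\setminus\{0\}$.
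\end{proof}

\section{Proof of Proposition~\ref{core} and a connecting lemma}

Throughout this section $U$ is fixed, the group of germs of $\Gamma_h$ is non-solvable, and $\cB=\cB_h^U$. We use the following result of Belliart, Liousse and Loray.

\begin{teo}\cite{BLL}\label{bll}
Consider a pseudogroup generated on a neighborhood of $0$ by local diffeomorphisms fixing $0$. If its group of germs is non-solvable, then arbitrarily close to $0$ there are non-zero points that are attracting fixed points of elements of the pseudogroup.
\end{teo}

Fix a $k$-tuple $P$ of polynomials, possibly zero, with vanishing jet of order $\max(\alpha,q+1)$ at $0$. For small $t\in\C$, write $W_t$ for the word $W$ evaluated in $\Gamma_{h+tP}^U$. Orbits and core points refer to $t=0$ unless otherwise stated.

Let $x,y\in\cB$. A {\it limit map from $x$ to $y$} is a holomorphic germ $(t,z)\mapsto\Psi_t(z)$, with $\Psi_0(x)=y$ and $\Psi_0'(x)\neq0$, that is a uniform limit of words on some neighborhood of $(0,x)$. Limit maps can be composed and, by Rouch\'e's theorem, inverted.

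A {\it limit field at $x$} is a holomorphic germ $X=X_t(z)\,\partial/\partial z$ such that, on a fixed neighborhood of $(0,x)$, the map $\exp(sX_t)$ is a uniform limit of words for every small real $s$. A limit field at $x$ is also one at nearby points, and words carry limit fields to limit fields. The next lemma is Nakai's construction \cite{N} with a parameter.

\begin{lema}\label{fields}
At every $x\in\cB$ there are non-vanishing limit fields $X,Y$ such that $Y_0/X_0$ is not constant.
\end{lema}

\begin{proof}
By Lemma~\ref{basin} we may work in a petal $H$, say of $F$, with $R$ as large as we wish. By (\ref{petal}), $F_t^n(\zeta)/n\to1$ locally uniformly. Moreover, the product
$$
(F_t^n)'(\zeta)=\prod_{j<n}F_t'(F_t^j(\zeta))
$$
converges uniformly to a holomorphic function $\psi_t(\zeta)$, which tends to $1$ as $\re\zeta\to\infty$. We may assume that $|(F_t^n)'-1|<1/2$ on $H$ for all $n$. Then $F_t^n$ is injective on $H$, and the image of a disc of radius $r$ about $\zeta$ contains the disc of radius $r/2$ about $F_t^n(\zeta)$.

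Consequently the word $L_n=F^{-n}\circ G\circ F^n$ is defined on any given compact subset of $H$ for large $n$, and it tends to the identity. Since $F_t^n(L_{n,t}(\zeta))-F_t^n(\zeta)=c\,n^{-\kappa}(1+o(1))$, we obtain
$$
L_{n,t}(\zeta)=\zeta+n^{-\kappa}\bigl(c/\psi_t(\zeta)+o(1)\bigr),
$$
locally uniformly in $(t,\zeta)$. Put $X=(c/\psi_t)\,\partial/\partial\zeta$. For small $s\geq0$, the iterate of $L_{n,t}$ of order $\lfloor sn^\kappa\rfloor$ converges to $\exp(sX_t)$. This is Euler's method, with $O(n^\kappa)$ steps and an error $o(n^{-\kappa})$ at each step. Inverses take care of $s<0$. Thus $X$ is a limit field at every point of $H$.

Let $Y=G^*X$, on a smaller half-plane, and let $\Phi$ be a primitive of $\psi_0$. If $Y_0/X_0$ were constant near some point, then $(\Phi\circ G_0)'/\Phi'$ would be constant on the half-plane. Letting $\zeta\to+\infty$, we find first that this constant is $1$, and then that $\Phi\circ G_0=\Phi$. But $\Phi$ is injective, since $\re\psi_0>0$, and $G_0\neq{\rm id}$.
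\end{proof}

\begin{lema}\label{accum}
The closure in $\cB$ of a hyperbolic orbit of $\cB$ contains infinitely many core points.
\end{lema}

\begin{proof}
The orbit contains an attracting fixed point $x$ of a cyclically reduced word $W$. Let $\gamma$ be its loop. Let $B\subset\cB$ be a disc about $x$ with $W(B)\subset B$, on which $W^n\to x$ uniformly. By Lemma~\ref{fields}, $x$ is not isolated in its orbit. Hence there is a reduced path $\delta$ from $x$ to a point $y\in B\setminus\{x\}$.

Follow $\delta$ by the path traced by $W^n$ at $y$, and reduce. The number of cancellations is at most the length of $\delta$, and the points $W^j(y)$ are pairwise distinct. For $n$ large, the resulting path $\delta_1$ therefore ends with the same color as $\gamma$, and it passes through a vertex not on $\gamma$.

Now precede $\delta_1$ by many copies of $\gamma$, and reduce again. The cancellation stops before that vertex is reached, so the last edge survives. The first edge also survives if enough copies are used. We obtain a reduced word $V$ with the same first and last colors as $W$, and with $V(x)\in B\setminus\{x\}$.

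All the words $W^N\circ V$ are cyclically reduced. Choose a closed disc $B'\subset B$ about $x$ such that $V(B')\subset B\setminus\{x\}$. For large $N$, the word $W^N\circ V$ maps $B'$ into its interior. It then has an attracting fixed point $x_N$, which attracts $x$ and so lies in the closure of its orbit. We have $x_N\to x$, and $x_N\neq x$ because $W^N$ is injective.
\end{proof}

\begin{lema}\label{transitive}
Suppose that $\cB$ contains only finitely many real core points. Then at each $x\in\cB$ there are two limit fields whose values at $(0,x)$ are independent over $\R$. Moreover, there is a limit map between any two points of $\cB$.
\end{lema}

\begin{proof}
Let $\Sigma$ be the set of points where the first assertion fails. It is invariant and closed in $\cB$. A word fixing a point of $\Sigma$ has real multiplier there, as one sees by applying it to a non-vanishing limit field.

Suppose that $x\in\Sigma$, and take $X,Y$ from Lemma~\ref{fields}. Choose a coordinate $\xi$ centered at $x$ in which $X_0=\partial/\partial\xi$, and write $Y_0=\rho(\xi)\,\partial/\partial\xi$. Small real values of $\xi$ lie in the closure of the orbit of $x$, hence in $\Sigma$. Therefore $\rho$ is real on the real axis. For small real $s\neq0$, the number $\sigma=\exp(sY_0)(0)$ is real and non-zero. The map $\exp(-\sigma X_0)\circ\exp(sY_0)$ fixes $x$ with multiplier $\rho(\sigma)/\rho(0)$. This multiplier is positive, and it differs from $1$ because $\rho$ is not constant.

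This map, or its inverse, sends a small closed disc about $x$ into its interior. So does a word approximating it. That word has an attracting fixed point in the closure of the orbit of $x$, hence in $\Sigma$. By Lemma~\ref{accum}, $\Sigma$ contains infinitely many core points. All of them are real, which is a contradiction. Thus $\Sigma=\emptyset$.

Composing two independent flows, we see that the classes of the equivalence relation defined by limit maps are open. A small punctured disc about $0$ is connected, lies in $\cB$, and meets every orbit of $\cB$. So there is only one class.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
Take $P=0$. Theorem~\ref{bll} and Lemma~\ref{accum} give infinitely many core points in $\cB$. They cannot lie in finitely many orbits with finite Betti numbers, and (a) follows. Item (b) follows from Lemma~\ref{transitive}.
\end{proof}

We can now prove the connecting lemma.

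\begin{lema}\label{connecting}
Suppose that $\cB$ contains only finitely many real core points. Suppose also that a word $W$ has a hyperbolic fixed point $v\in\cB$, and that the multiplier of the nearby fixed point of $W_t$ is not constant in $t$. Then, for all $x,y\in\cB$, there are arbitrarily small $t$ such that $x$ and $y$ lie in the same orbit of $\Gamma_{h+tP}^U$.
\end{lema}

\begin{proof}
Assume the contrary. By Hurwitz's theorem in the variable $t$, every limit map $\Psi$ from $x$ to $y$ satisfies $\Psi_t(x)\equiv y$. Such a map exists by Lemma~\ref{transitive}. Composing with it, we conclude that
\begin{equation}\label{stuck}
\Psi_t(y)\equiv y\quad\text{for every limit map $\Psi$ from $y$ to $y$.}
\end{equation}

Choose limit fields $X,Y$ at $y$ whose values are independent over $\R$. For small $s=(s_1,s_2)\in\R^2$, put
$$
A_t^s=\exp(s_1X_t)\circ\exp(s_2Y_t),\qquad\varphi_t(s)=A_t^s(y).
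$$
For small $t$, the map $\varphi_t:(\R^2,0)\to(\C,y)$ is a local diffeomorphism. Let $\Psi$ be a limit map from $y$ to $y$, and put $\theta=\varphi_0^{-1}\circ\Psi_0\circ\varphi_0$. For each small $s$, the composition $(A^{\theta(s)})^{-1}\circ\Psi\circ A^s$ is again a limit map from $y$ to $y$. By (\ref{stuck}),
$$
\Psi_t(\varphi_t(s))=\varphi_t(\theta(s)).
$$
Both sides are holomorphic in $t$, so the identity holds on a disc of values of $t$ independent of $s$. Taking Jacobians at $s=0$ gives $|\Psi_t'(y)|^2=\det D\theta(0)$. Hence the holomorphic function $t\mapsto\Psi_t'(y)$ is constant.

Apply this to $\Psi=\Xi^{-1}\circ W\circ\Xi$, where $\Xi$ is a limit map from $y$ to $v$. By (\ref{stuck}), $\Xi_t(y)$ is the fixed point of $W_t$ near $v$. Its multiplier is $\Psi_t'(y)$, which is constant. This contradicts the hypothesis.
\end{proof}

\section{Polynomial perturbations: proofs of Propositions~\ref{transv} and~\ref{join}}

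\begin{proof}[Proof of Proposition~\ref{transv}]
Suppose that (a) fails for $g=h+u_t$ and a graph $\Theta$. Since $\Theta_0$ is separated, it embeds in $\widehat\Theta$. Let $\mathsf v$ and $\mathsf e$ be the numbers of vertices and edges of $\widehat\Theta$ outside $\Theta_0$. Then $d+\mathsf v<\mathsf e$.

Give each vertex of $\widehat\Theta$ a position in $D^*$. A black vertex is its own position. A white vertex of color $i$ corresponds to an orbit of $f_i$, and we choose a point of this orbit. For a white vertex of $\Theta_0$, we choose once and for all a point $h_i^0(x)$, where $(x,i)$ is an edge of $\Theta_0$ at that vertex. Each edge $e$ outside $\Theta_0$, with color $i=i_e$ and with ends at the positions $x_e,y_e$, yields an equation
\begin{equation}\label{system}
(h_i+u_{t,i})(x_e)=f_i^{n_e}(y_e),\qquad n_e\in\Z.
\end{equation}
We regard $t$ and the positions of the vertices outside $\Theta_0$ as an unknown $\xi\in\C^{d+\mathsf v}$. It ranges over the open set $\Omega$ on which $t\in T$, the right-hand sides are defined, $x_e\neq0$, and the pairs $(x_e,i_e)$ differ from each other and from the edges of $\Theta_0$. Only countably many systems arise in this way.

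Fix one system and a closed rational ball $K\subset\Omega$. Let $\mathcal O_K$ be the open set of $h\in\cA$ such that, for all $\xi\in K$ and all $e$, the point $x_e$ lies in the disc of convergence of $h_{i_e}$ and is not critical for $h_{i_e}+u_{t,i_e}$. Let $\mathcal Z_K\subset\mathcal O_K$ consist of those $h$ for which the system has a solution in $K$. This set is closed in $\mathcal O_K$, and every $h$ violating (a) lies in one of these countably many sets. It is thus enough to show that $\mathcal Z_K$ has empty interior.

Let $h\in\mathcal O_K$, and let $\cP$ be the space of admissible tuples of polynomials of degree at most $N$. If $N$ is large, Hermite interpolation shows that
\begin{equation}\label{hermite}
\cP\longrightarrow\C^{2\mathsf e},\qquad P\longmapsto\bigl(P_{i_e}(x_e),P_{i_e}'(x_e)\bigr)_e
\end{equation}
is onto for every $\xi\in\Omega$. Consider the pairs $(P,\xi)$, with $P$ small and $\xi$ near $K$, that solve the system for $h+P$. They form a complex manifold of dimension $\dim\cP+d+\mathsf v-\mathsf e<\dim\cP$. Its projection to $\cP$ has measure zero. Hence $h+P\notin\mathcal Z_K$ for some arbitrarily small $P$.

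Suppose now that (b) fails. Write the equations (\ref{system}) for the union of the $2d+1$ circuits, without identifying any vertices and with all positions unknown. This time $\mathsf v=\mathsf e$. By (\ref{noper}), the multiplier of a circuit is
\begin{equation}\label{mult}
\prod_e\left(\frac{(h_{i_e}+u_{t,i_e})'(x_e)}{(f_{i_e}^{n_e})'(y_e)}\right)^{\pm1},
\end{equation}
where each of its edges occurs once and the sign records the direction. Add to the system the closed conditions that these $2d+1$ products lie in $\R\cup S^1$, and define $\mathcal Z_K$ as before.

The circuits have no edge in common. By (\ref{hermite}), the two sides' differences in (\ref{system}) and the products (\ref{mult}), computed for $h+P$, together define a submersion in the variable $P$. The solutions $(P,\xi)$ therefore lie in finitely many real manifolds of dimension $2\dim\cP+2d-(2d+1)$. Their projections to $\cP$ again have measure zero, and the proposition is proved.
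\end{proof}

\begin{proof}[Proof of Proposition~\ref{join}]
By Lemmas~\ref{persist} and~\ref{basin}, the hypotheses persist under small perturbations in $\cA(h,\Theta,m)$. We may therefore assume that $h$ is $\Theta$-generic.

Let $v\in\cB_h^U$ be a core point of $\Gamma_h^U$ that is not a vertex of $\Theta$. Such points exist by Proposition~\ref{core}(a). By Lemma~\ref{generic}(a), the loop traced in $\cG_h$ by the corresponding cyclically reduced word winds around a loxodromic circuit $C$ disjoint from $\Theta$. Its first turn is traced by a word $W$ of $\Gamma_h^U$ that fixes $v$ with multiplier $\mu\notin\R\cup S^1$. In particular, for every $\Theta$-generic parameter the real core points are vertices of $\Theta$, and so are finite in number.

Fix $v$, $C$ and $W$. Choose an admissible tuple $P$ of polynomials such that $P_i(z)=0$ for all edges $(z,i)$ of $C$, while $P_i'(z)\neq0$ for exactly one of these edges. Along the family $h+tP$ the point $v$ remains fixed by $W_t$. By (\ref{mult}), its multiplier is $\mu(1+\lambda t)^{\pm1}$ for some $\lambda\neq0$.

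The multiplier thus has non-zero derivative at $t=0$. The same is true for the continuation of $v$ if $h$ is slightly changed and $P$ is kept. Hence we may assume that $h$, besides being $\Theta$-generic, lies in the residual set given by Proposition~\ref{transv} for the family $u_t=tP$, where $d=1$.

Lemma~\ref{connecting} now provides arbitrarily small $t$ such that, for $g=h+tP$, a reduced word of $\Gamma_g^U$ sends $x$ to $y$. Let $\gamma$ be its path in $\cG_g$. If $\gamma\subset\Theta$, there is nothing more to prove. Otherwise Proposition~\ref{transv}(a) and (\ref{count1}) give
$$
\chi(\Theta)-1\leq\chi(\widehat{\Theta\cup\gamma})\leq\chi(\Theta\cup\gamma)\leq\chi(\Theta)-1.
$$
So $\Theta\cup\gamma$ is separated and has the required Euler characteristic.
\end{proof}

\begin{obs}\label{sharp}
{\rm The bound $d$ in Theorem~A cannot be lowered. Take $h$ from Theorem~B for the list $(d+1,1,1,\ldots)$, and a finite connected subgraph with Betti number $d+1$. Write (\ref{system}) for all its edges, with all positions unknown, so that $\mathsf e=\mathsf v+d$. A vector in the kernel of the differential with respect to the positions is invariant under holonomy. It therefore vanishes, since the orbit is hyperbolic. Choose $d$ tuples of polynomials $P^1,\ldots,P^d=O(z^{\alpha+1})$ whose values at the edges span a complement to the image of this differential. By the inverse function theorem, for every $g$ near $h$ the system has a nearby solution for some member of the family $g+\sum t_lP^l$. This member has an orbit with $b_1\geq d+1$.}
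\end{obs}

\end{document}
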